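\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\diag}{diag}

\title{Non-uniqueness of Classical Supersonic Steady Flows\\ with Stable Contact Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a classical supersonic solution of the steady isentropic Euler equations is not determined by the incoming flow and the shape of the wall. For every genuinely nonlinear pressure law and every $m\ge1$, we construct a wall of arbitrarily small slope and a bounded incoming flow that admit a continuum of shock-free solutions. The solutions are of class $C^m$ away from a sequence of contact discontinuities, each of which satisfies the three-dimensional stability criterion of Wang and Yu. The discontinuities can also be replaced by smooth layers, and then the solutions are $C^m$ in the whole open flow region. The gradients of the pressure and of the flow direction are bounded by the inverse distance to the leading edge, which is the threshold for uniqueness. The proof is based on a parametric resonance, which passes a disturbance from each layer to the next larger one.
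\end{abstract}

\tableofcontents

\section{Introduction}

A steady inviscid isentropic flow in three space variables, with density $\rho$, velocity $\mathbf u=(u,v,w)$ and pressure $p=p(\rho)$, satisfies
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0 .
\end{equation}
Let $c=\sqrt{p'(\rho)}$ be the sound speed. Where $u>c$, the system is symmetric hyperbolic with $x$ as the time variable. One therefore expects a supersonic flow to be determined by its upstream state and by the walls that guide it.

The stability theory of elementary waves supports this expectation. Multidimensional shocks were treated by Majda \cite{Maj}, rarefaction waves by Alinhac \cite{Ali}, and supersonic vortex sheets by Coulombel and Secchi \cite{CS}; see Jia and Luo \cite{JL} for recent work on combinations of these waves. For \eqref{euler}, Wang and Yu found the criterion for weak linear stability of a supersonic contact discontinuity \cite{WY1}, and proved that it implies local nonlinear stability \cite{WY2}. For plane flows along a Lipschitz wall, Chen, Zhang and Zhu \cite{CZZ} proved the global stability of a strong vortex sheet under perturbations of small total variation, and Chen and Kukreja \cite{CK} proved $L^1$ stability and uniqueness. These results belong with the general theory for small variation \cite{BLY,BG}. Without smallness, uniqueness is known when one of the solutions is Lipschitz \cite{Daf,DiP}.

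The negative results are of a different kind. Convex integration gives infinitely many admissible solutions of the time-dependent Euler equations in several dimensions \cite{DS,CDK}, also for vortex sheet data \cite{KS,Hor}. It gives non-unique continuous solutions for a class of one-dimensional systems as well \cite{CVY}. These solutions oscillate on all scales throughout an open set. There is an earlier counterexample in $L^\infty$ for a specially designed system \cite{BS}, and Elling \cite{Ell} found numerical evidence of non-uniqueness for a flow with two shocks and two vortex sheets. This leaves open whether uniqueness holds among the flows for which the stability theory was developed: piecewise smooth supersonic flows, all of whose fronts are stable.

The purpose of this paper is to show that it does not. We construct a wall and a bounded incoming flow for which \eqref{euler} has a continuum of piecewise $C^m$ supersonic solutions. They contain no shocks. Their only discontinuities are vortex sheets satisfying the criterion of \cite{WY1,WY2}, which accumulate only at the wall. In a second version of the example there are no discontinuities at all. Hence no entropy condition and no stability condition on individual fronts can select a solution. To our knowledge, this is the first example of non-uniqueness among classical supersonic solutions of \eqref{euler}.

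The incoming flow consists of slow gas containing thin fast layers, whose distances from the wall form a geometric sequence. In the evolution in $x$, a fast layer acts as a mass, and the slow gas below it acts as a spring. Undulations of the wall modulate the stiffness of the spring and cause a parametric resonance. The amplified disturbance then excites the next layer, which resonates farther downstream. The gain at each step exceeds a high power of the ratio of scales, so a disturbance can emerge from the leading edge with zero initial value.

The principle that an instability of a scale-invariant solution yields non-uniqueness is due to Jia and \v Sver\'ak \cite{JS} and to Vishik \cite{Vis}; see also \cite{ABC}. The constructions in \cite{Vis,ABC} use an external force, whereas here there is only the slip condition. The interaction of sound with a layered linearly degenerate field was studied by Majda and Rosales \cite{MR} and by Temple and Young \cite{TY}. One of our estimates uses a multiplier of the type introduced by Morawetz \cite{Mor}. The construction has three main difficulties. The oscillating background must be an exact solution that never forms a shock. Sound trapped between the layers must grow more slowly than the resonant mode, in all the norms used. Finally, the coupling between different scales must be bounded from below.

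The paper is organized as follows. In Section 2 we state the main result and reduce it to a $2\times2$ system. In Section 3 we construct the layers and the background flow on one scale. Section 4 contains the $L^2$ estimate, the higher order estimates and the coupling estimate for the linearized problem. In Section 5 we iterate over the scales and pass to the limit.

\section{Formulation of Problems and Main Results}

\subsection{The problem and the main theorem}

All flows below are independent of $z$. For a Lipschitz function $\psi$ on $[0,X]$ with $\psi(0)=0$, let $\Omega=\{0<x<X,\ y>\psi(x)\}$. We consider the following problem.

\begin{itemize}
\item[(P)] Given the wall $\psi$ and an incoming state $\mathbf U_0(y)$, $y>0$, find a solution $\mathbf U=(u,v,w,p)$ of \eqref{euler} in $\Omega$ such that $v/u=\psi'$ on $\{y=\psi(x)\}$ and $\mathbf U=\mathbf U_0$ on $\{x=0\}$.
\end{itemize}

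We call a solution \emph{classical of class $C^m$} if it has the following properties. It is bounded, and $\rho$ and $u-c$ have positive lower bounds. It is of class $C^m$ outside a family of disjoint $C^m$ streamlines which is locally finite in $\Omega$, and up to each side of these curves. The functions $p$ and $v/u$ are locally Lipschitz on $\overline\Omega\setminus\{0\}$, and $\mathbf U_0$ is attained in $L^1_{loc}$. Such a solution has only contact discontinuities and satisfies the entropy inequality with equality.

At a point of a contact discontinuity, rotate about the $z$-axis so that the two velocities are $(u_r,0,w_r)$ and $(u_l,0,w_l)$. The stability criterion of \cite{WY1,WY2} is
\begin{equation}\label{WY}
\begin{gathered}
w_rw_l<0,\quad w_r^2>c^2,\quad w_l^2>c^2,\quad \frac{c^2}{u_r^2}+\frac{c^2}{u_l^2}<1,\quad
\min_{\vartheta}\sum_{j=r,l}\frac{c^2}{(u_j\sin\vartheta-w_j\cos\vartheta)^2}<1,\\
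(u_lw_r-u_rw_l)^2\ne2c^2\big((u_l+u_r)^2+(w_l+w_r)^2\big),
\end{gathered}
\end{equation}
where $\vartheta$ ranges between $\arctan(w_l/u_l)$ and $\arctan(w_r/u_r)$.

\begin{theorem}\label{main}
Let $p(\rho)$ be smooth near $\bar\rho>0$, with $p'(\bar\rho)>0$ and $2p'(\bar\rho)+\bar\rho p''(\bar\rho)\neq0$. Let $m\ge1$ be an integer and $\eta>0$. There exist $X>0$, a wall $\psi\in C^\infty(0,X]$ with $|\psi'|\le\eta$, and a bounded incoming state $\mathbf U_0$, constant for large $y$, such that {\rm(P)} has a family $\mathbf U^a$, $0\le a\le a_0$, $a_0>0$, of pairwise distinct classical solutions of class $C^m$. They satisfy
\begin{equation}\label{grad}
|p-p(\bar\rho)|+|v/u|\le\eta,\qquad |\nabla p|+|\nabla(v/u)|\le\frac{C}{x+|y|}.
\end{equation}
Moreover, either of the following can be arranged.
\begin{itemize}
\item[\rm(a)] $\mathbf U_0\in C^\infty(0,\infty)$, and $\mathbf U^a\in C^m(\Omega)$ for every $a$.
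\item[\rm(b)] $\mathbf U_0$ is piecewise smooth, with jumps at a sequence of points tending to $0$. In each $\mathbf U^a$ these jumps continue as vortex sheets that satisfy \eqref{WY} at every point.
\end{itemize}
\end{theorem}

The assumption on $p$ is genuine nonlinearity, and it holds for all polytropic gases. The incoming flow has a large Mach number and infinite total variation near $y=0$, and $\psi'$ has infinite variation near $x=0$. We do not know whether the theorem holds for a straight wall, or for incoming flows that are uniformly close to a constant.

\subsection{Reduction to a fixed domain}

Choose units, and the additive constant in $p$, so that $\bar\rho=1$, $p(1)=0$ and $p'(1)=1$. Regard $\rho$ as a function of $p$, and set
\[
h(p)=\int_0^p\frac{dp}{\rho},\qquad k(p)=\rho^2c^2 .
\]
Then $h''=-1/k$, $k(0)=1$ and $k'(0)\ne0$. For $U=(\theta,p)^T$, $R>0$ and small $\lambda>0$, define
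\[
\Phi(U;R)=\lambda^{-2}\Big(\sqrt R\,\sqrt{R-2\lambda^2h(p)}\,\sqrt{1+\lambda^2\theta^2}-R\Big)=\tfrac12R\theta^2-h(p)+O(\lambda^2).
\]
The expansion holds with all derivatives on compact sets. Put $G=\nabla_U\Phi$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Given a function $R(y)$, consider the problem
\begin{equation}\label{red}
\pd_tG(U;R(y))+J\pd_yU=0\quad(t>0,\ y>0),\qquad \theta(t,0)=\theta_b(t),\qquad U(0,y)=U_0(y).
\end{equation}
It is symmetric hyperbolic, since $D^2\Phi=\diag(R,1/k(p))+O(\lambda^2)$.

\begin{theorem}\label{reduced}
Let $m\ge1$ and $\eta>0$. There is a function $R$, bounded above and below by positive constants and constant for large $y$, with the following property. For every sufficiently small $\lambda$ there exist $T_0>0$, $\theta_b\in C^\infty(0,T_0]$ and $U_0\in C^\infty(0,\infty)$, vanishing for large $y$, such that \eqref{red} has pairwise distinct solutions $U^a$, $0\le a\le a_0$, on $0\le t\le T_0$. They satisfy $|U^a|\le\eta$ and $|\nabla U^a|\le C/(t+y)$, and they are of class $C^m$ on every closed strip in $\{y>0\}$ on which $R$ is smooth. One may take $R$ smooth on $(0,\infty)$, or piecewise smooth with jumps exactly at $y=\kappa^{-i}$, $i\ge0$, for some $\kappa>1$.
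\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\tilde y$ for the variable $y$ of \eqref{red}. For a solution $U$, define
\[
\Psi(t,\tilde y)=\int_0^t\theta_b\,dt'-\int_0^{\tilde y}\Phi_p(U;R)\,d\tilde y' .
\]
The second equation of \eqref{red} gives $\Psi_t=\theta$, and $\Psi_{\tilde y}=-\Phi_p$ is close to $1$. Hence $x=t/\lambda$, $y=\Psi(t,\tilde y)$ is a bi-Lipschitz map onto $\Omega$, with $X=T_0/\lambda$ and $\psi(x)=\int_0^{\lambda x}\theta_b$. Set
\[
u=\frac{\sqrt{R-2\lambda^2h(p)}}{\lambda\sqrt{1+\lambda^2\theta^2}},\qquad v=\lambda\theta u .
\]
The lines $\tilde y=\mathrm{const}$ are streamlines, $u>2c$ for small $\lambda$, and
\[
\Phi_\theta=\sqrt R\,v,\qquad \rho u\Psi_{\tilde y}=\sqrt R/\lambda,\qquad \tfrac12(u^2+v^2)+h(p)=R/(2\lambda^2).
\]
The second identity gives conservation of mass. The first two turn $\pd_t\Phi_\theta+p_{\tilde y}=0$ into the $y$-momentum equation. The third is Bernoulli's law, which then gives the $x$-momentum equation because $u>0$. Any function $w=w(\tilde y)$ solves the $z$-momentum equation. Since $p$ and $\theta$ are continuous, the jumps of $R$ and $w$ are contact discontinuities.

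The wall and the incoming state depend only on $R$, $w$, $\theta_b$ and $U_0$. The label $\tilde y$ can be recovered from the stream function, so distinct $U^a$ give distinct flows. In case (a) take $R$ smooth and $w=0$. In case (b) let $w$ alternate between $2$ and $-2$ across the jumps of $R$. Since $c$ is close to $1$ and the speeds $u_r,u_l$ are large, \eqref{WY} holds; for the minimum take $\vartheta=0$.
\end{proof}

\begin{remark}
The gradient bound is at the threshold for uniqueness. Let $\bar U$ and $U=\bar U+V$ be small solutions of \eqref{red} with the same data, locally Lipschitz away from the origin. The relative energy $H=\Phi(\bar U)-\Phi(U)+G(U)\cdot V$ is comparable to $|V|^2$, and
\[
H_t+(V_1V_2)_y=-\bar U_t\cdot\big(G(U)-G(\bar U)-D^2\Phi(\bar U)V\big).
\]
Localizing this identity shows that $V=0$ for $y>Ct$, so $\int H\,dy=O(t)$. If $\sup_y|\bar U_t|=o(1/t)$, Gronwall's inequality gives $V=0$. Thus $C/(t+y)$ cannot be replaced by $o(1/t)$ in Theorem \ref{reduced}.
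\end{remark}

The rest of the paper proves Theorem \ref{reduced}.

\section{The Background Flow}

\subsection{Choice of the parameters}

Let $\beta$ be obtained by convolving $\mathbf 1_{(\pi/2,\pi)}-\mathbf 1_{(\pi,3\pi/2)}$ with a narrow even mollifier. Then $\beta$ is supported in $[1.5,4.8]$, $\beta(2\pi-t)=-\beta(t)$, and
\[
\int|\beta'|=4,\qquad a_1:=-\frac12\int\beta\sin2t\,dt>\frac34,\qquad \int\beta\sin t\,dt>\frac32 .
\]
For small $\varepsilon>0$ put
\[
p_*=\frac{\varepsilon\beta}{k'(0)},\qquad g(t)=\int_0^tp_*,\qquad k_*=k(p_*)=1+\varepsilon\beta+O(\varepsilon^2),\qquad b_*=\frac{k_*'}{k_*}.
\]
The function $g$ is also supported in $[1.5,4.8]$. By variation of constants, Hill's equation
\begin{equation}\label{hill}
Y''+k_*Y=0
\end{equation}
has the monodromy matrix $I+\varepsilon\diag(-a_1,a_1)+O(\varepsilon^2)$ on $[0,2\pi]$, acting on $(Y,Y')$. Its eigenvalues are $\Lambda$ and $\Lambda^{-1}$, with $\Lambda=1+a_1\varepsilon+O(\varepsilon^2)$. The corresponding solutions are $Y_+=\sin t+O(\varepsilon)$ and $Y_-=\cos t+O(\varepsilon)$. Define
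\[
\Lambda_1=\exp\Big(\frac14\int_0^{2\pi}(b_*)_+\Big)=1+\frac\varepsilon2+O(\varepsilon^2),\qquad a_\pm=\int_0^{2\pi}(k_*-1)Y_\pm .
\]
For small $\varepsilon$,
\begin{equation}\label{gap}
1<\Lambda_1<\Lambda,\qquad a_+\ge\varepsilon,\qquad a_-=O(\varepsilon^2).
\end{equation}

Fix a function $r\ge0$ with integral $1$ and support $[0,1]$, which is smooth on $[0,\infty)$ and is first nondecreasing and then nonincreasing. For a smooth $R$ take $r\in C^\infty(\R)$; for jumps take $r(0)>0$. For small $\delta>0$ define
\begin{equation}\label{par}
\begin{gathered}
n=\lfloor\delta^{-1/2}\rfloor,\qquad T=2\pi(n+1),\qquad \kappa=(\Lambda/\Lambda_1)^{n/(m+5)},\\
R(y)=\delta^2+\frac1\delta\sum_{i\ge0}r\Big(\frac{\kappa^iy-1}{\delta}\Big).
\end{gathered}
\end{equation}
Then $\delta^2\le R\le C/\delta$, $\int_0^1R=O(\delta^2)$, and
\begin{equation}\label{scale}
R(\kappa^{-i}y)=R(y)\qquad(0<y<\kappa,\ i\ge0).
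\end{equation}
Let $R_0(y)=\delta^{-1}r((y-1)/\delta)$ be the outermost layer, and let $\sigma(y)=\int_y^\infty R_0$. Thus $\sigma=1$ for $y\le1$ and $\sigma=0$ for $y\ge1+\delta$. From now on $p_*,k_*,b_*$ are taken $2\pi$-periodic on $[2\pi,T]$, and equal to $0,1,0$ on $[0,2\pi]$.

\medskip
\noindent\textbf{Conventions.} We first fix $\varepsilon$ small, then $\delta$ small, and then $\lambda$ small. Constants $C$ are independent of all three. Constants $C_*$ may depend on $\varepsilon$ and $\delta$, but not on $\lambda$. The symbol $o(1)$ refers to $\delta\to0$ with $\varepsilon$ fixed, uniformly for $\lambda\le\lambda_0(\delta)$. We write
\[
A\lesssim B\quad\text{for}\quad A\le e^{o(n)}B .
\]
Fixed powers of $\delta^{-1}$ and of $T$ are $\lesssim1$. On the other hand, $A\lesssim B$ implies $A\le\kappa^\gamma B$ for any fixed $\gamma>0$ when $\delta$ is small. The norm of $L^2(0,\infty)$ is $\|\cdot\|$.

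\subsection{The flow on one scale}

\begin{lemma}\label{pump}
The equation in \eqref{red} has a Lipschitz solution $U^\sharp=(\theta^\sharp,p^\sharp)$ on $t,y\ge0$, smooth in $t$, and smooth in $(t,y)$ wherever $R$ is smooth, which is supported in
\begin{equation}\label{supp}
2\pi+1\le t+\delta y\le T-1 .
\end{equation}
For $0\le j\le m+3$ and $0\le t\le T$ it satisfies
\begin{align}
&|\pd_t^j\theta^\sharp|\le C\varepsilon,&&\pd_t^j(p^\sharp-\sigma p_*)=o(1),&&|p^\sharp_y|\le C\varepsilon R&&(y\le2),\label{in}\\
&|\pd_t^j\theta^\sharp|\le C\varepsilon,&&|\pd_t^jp^\sharp|\le C\delta,&&|p^\sharp_y|\le C\delta^2&&(y\ge2).\label{out}
\end{align}
\end{lemma}

\begin{proof}
We solve from large $y$ toward the wall, writing the equation as $U_y=-JSU_t$ with $S=D^2\Phi(U;R)$.

(1) For $y\ge2$ we have $R=\delta^2$, and we use an incoming simple wave $p=\Pi(\theta)$, $\theta_y=s(\theta)\theta_t$. Here $\Pi(0)=0$, and $(1,\Pi')$ is an eigenvector of $-JS$ with eigenvalue $s>0$. Up to errors $C_*\lambda^2$,
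\[
\Pi'=-\delta\sqrt{k(\Pi)},\qquad s=\delta/\sqrt{k(\Pi)} .
\]
So the derivatives of $\Pi$ are $O(\delta)$ and those of $s$ are $O(\delta^2)$. Let $g_n(t)=\sum_{l=1}^ng(t-2\pi l)$, and put $\theta=g_n(t')$ on the line $t=t'-s(g_n(t'))(y-2)$. For $y\le2T/\delta$ the map $t'\mapsto t$ differs from a translation by $O(\delta T)=o(1)$ in $C^{m+3}$. This gives a smooth solution satisfying \eqref{supp} and \eqref{out}. We extend it by zero to $t\ge0$, $y\ge2T/\delta$.

(2) For $y\le2$ consider first one pulse, with data $(g,\Pi(g))$ at $y=2$. Sobolev norms in this proof are taken in $t\in\R$. On each interval where $R$ is smooth, the system is hyperbolic in the $y$ direction with symmetrizer $S$. We continue $U$ continuously across the jumps of $R$. It suffices to prove a priori estimates under the bootstrap assumption $\|U\|_{H^3}\le\varepsilon^{1/2}$.

Let $E_N(y)=\sum_{j\le N}\int S\pd_t^jU\cdot\pd_t^jU\,dt$. When $\lambda=0$, the differentiated equations are
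\[
\pd_y\pd_t^j\theta=-\pd_t^j(p_t/k),\qquad \pd_y\pd_t^jp=-R\,\pd_t^{j+1}\theta .
\]
In particular $|\pd_yk|\le CR$. For small $\lambda$ we have $-2S/R\le\pd_RS\le2S/R$. Integration by parts in $t$ and the Moser commutator estimate give
\[
|E_N'|\le\Big(\frac{2|R'|}{R}+C_N(R+\sqrt R)+C_{*,N}\lambda^2\Big)E_N .
\]
At a jump, $\log E_N$ changes by at most twice the jump of $\log R$. The integral of $R+\sqrt R$ over $(0,2)$ is bounded, and each layer contributes at most $7\log(1/\delta)$ to the variation of $\log R$. Hence
\[
\|U(y)\|_{H^N}\le C_N\delta^{-8(i+1)}\qquad(\kappa^{-i}\le y\le2).
\]
Taking $N=32j$ and interpolating with the $L^2$ bound, we obtain
\begin{equation}\label{interp}
\|U(y)\|_{H^j}\le C_j\delta^{-(i+1)/4}\qquad(\kappa^{-i}\le y\le2).
\end{equation}
This holds for every $j$. For $j\le m+6$ we take $\lambda$ so small that $C_j$ is independent of $\delta$.

(3) Since $\kappa$ exceeds every power of $1/\delta$, the bound \eqref{interp}, with the least admissible $i$, is integrable in $y$. Up to errors $C_*\lambda^2$ in $H^{m+5}$, we have
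\[
\theta(y)=g+\int_y^2\frac{p_t}{k}\,dy',\qquad p(y)=\Pi(g)+\int_y^2R\,\theta_t\,dy' .
\]
We insert \eqref{interp} in these formulas, losing one derivative each time. On $[1+\delta,2]$ we find $p=O(\delta)$. On $[1,2]$ we then find $\theta-g=O(\delta^{3/4})$, and hence $p-\sigma g'=O(\delta^{3/4})$. For $y<1$,
\[
\|p(y)-p(1)\|_{H^j}\le C\sum_{i\ge1}\delta^{-(i+1)/4}\int_{\kappa^{-i}}^{\kappa^{1-i}}R\,dy+C_*\lambda^2=O(\delta^{3/2}).
\]
The first formula now gives $\theta=O(\varepsilon)$ down to $y=0$. To keep the derivative count simple, take $\lambda$ small enough that all this holds with $m+10$ in place of $m+5$ and $m+6$. The final bounds then hold in $H^{m+4}$. They improve the bootstrap assumption and give the first two estimates in \eqref{in}. The third follows from $p_y=-R\theta_t+O(C_*\lambda^2)$. By \eqref{interp}, $U_y$ is integrable with values in every $H^j$, so $U$ is smooth in $t$ up to $y=0$.

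Between $y=2$ and $y=0$ the support in $t$ spreads by at most $C\int_0^2\sqrt R=O(\delta^{1/2})$. Thus the $n$ translates of this pulse have disjoint supports. Their sum is the required solution for $y\le2$.
\end{proof}

\section{Estimates of Linearized Problems}

\subsection{The effective linearized problem and the $L^2$ estimate}

In this section $k=k(p^\sharp(t,y))$, $b=k_t/k$ and $S_0=\diag(R,1/k)$. Linearizing at $U^\sharp$ and dropping the terms of order $\lambda^2$, we obtain
\begin{equation}\label{lin}
(S_0V)_t+JV_y=0,\qquad V_1(t,0)=0,\qquad 0\le t\le T .
\end{equation}
This problem is well posed in $L^2$, and its propagation speed is at most $2/\delta$. Lemma \ref{pump} gives $|b|\le C\varepsilon$ and
\begin{equation}\label{coef}
\begin{aligned}
&k=k_*+o(1),\quad b=b_*+o(1)&&(y\le1),\\
&b\le(b_*)_++o(1),\quad |b|+|k-1|\le C\varepsilon\sigma+o(1)&&(1\le y\le2),\\
&|b|+|k-1|\le C\delta&&(y\ge2).
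\end{aligned}
\end{equation}
In the second line we used that $\sigma\mapsto\sigma\,(k'/k)(\sigma p_*)$ is monotone on $[0,1]$ for small $\varepsilon$.

The displacement $\xi=-\int_0^yV_2/k$ satisfies $\xi_t=V_1$, $V_2=-k\xi_y$ and $R\xi_{tt}=(k\xi_y)_y$. For compactly supported solutions define
\[
E=\frac12\int(R\xi_t^2+k\xi_y^2)\,dy,\qquad I=\int\frac{V_2}{k}\,dy,\qquad M=\int R\,y\,V_1\,dy .
\]
Then $I$ is constant, and
\begin{equation}\label{EM}
E'=\frac12\int bk\xi_y^2\,dy,\qquad M'=I-\int(k-1)\xi_y\,dy .
\end{equation}

Let $L=\delta^{-1/2}$. Let $\chi=1$ for $y\le2$, $\chi=1-\log(y/2)/\log L$ on $[2,2L]$, and $\chi=0$ beyond. Put $\varphi=\min(y,1)\chi$. We define the motion of the outermost layer and the remaining energy by
\[
Y=\int R\varphi\,\xi\,dy,\qquad Z=Y',\qquad D=E-\tfrac12(Z^2+k_*Y^2).
\]
The next lemma shows that $D$ grows at no more than half the rate allowed by \eqref{EM}.

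\begin{lemma}\label{period}
Let $[t',t'']$ lie in one interval $[2\pi l,2\pi(l+1)]$, and let $E(t')=1$. Then on $[t',t'']$
\[
Z'=-k_*Y+o(1),\qquad M'=I-(k_*-1)Y+o(1),\qquad D\ge-o(1),
\]
and $D(t'')\le\Lambda_1^2D(t')+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{EM}, $E\le C$. Hence $\xi$ is bounded in $C^{1/2}$, and $\|\xi/y\|\le C$ by Hardy's inequality. The function $R_0$ is a probability density on $[1,1+\delta]$, while
\[
\int_0^{2L}(R-R_0)(1+\xi^2)\,dy\le C\delta^2L^2=o(1).
\]
It follows that
\[
Y=\xi(t,1)+o(1),\qquad Z=\int R_0\xi_t+o(1),\qquad B:=\int\chi R\xi\xi_t-YZ=o(1).
\]
Since $|\chi'|\le1/(y\log L)$, we have $Z'=-\int k\xi_y\varphi'=-k_*Y+o(1)$. In the formula for $M'$, the interval $(1,2)$ contributes $o(1)$. By \eqref{supp}, the region $y>2$ contributes $O(\delta(T/\delta)^{1/2})=o(1)$. This proves the formula for $M'$.

Define
\[
D_1=\frac12\int\chi R\xi_t^2-\frac12Z^2,\qquad D_2=\frac12\int\chi k\xi_y^2-\frac12k_*Y^2 .
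\]
Then $D\ge D_1+D_2$. The Cauchy--Schwarz inequality gives $D_1\ge-o(1)$ and
\[
\frac12\int_0^1k\xi_y^2-\frac12k_*Y^2\ge-o(1).
\]
In particular $D\ge-o(1)$. By \eqref{coef} and \eqref{EM},
\[
D'=b_*\Big(\frac12\int_0^1k\xi_y^2-\frac12k_*Y^2\Big)+\frac12\int_1^2bk\xi_y^2+o(1)\le(b_*)_+D_2+o(1).
\]
Next, $\int\chi'k\xi\xi_y=O(1/\log L)$ by Hardy's inequality. Therefore
\[
B'=\int\chi(R\xi_t^2-k\xi_y^2)-Z^2+k_*Y^2+o(1)=2D_1-2D_2+o(1).
\]
So $D_2\le D/2-B'/4+o(1)$, and
\[
D'\le\tfrac12(b_*)_+D-\tfrac14(b_*)_+B'+o(1).
\]
Multiply by the integrating factor and integrate the $B'$ term by parts. It contributes $o(1)$, because $(b_*)_+$ is Lipschitz and $B=o(1)$. The last assertion follows.
\end{proof}

\begin{prop}\label{L2}
Solutions of \eqref{lin} have the following properties.
\begin{itemize}
\item[\rm(i)] $\|V(t)\|\lesssim\Lambda^n\|V(t')\|$ for $0\le t'\le t\le T$.
\item[\rm(ii)] If $t'\le2\pi$ and $V(t')$ is supported in $y\le1$, then
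\[
\sup_{t'\le t\le T}\|V(t)\|\lesssim|M(T)|+\Lambda_1^n\|V(t')\| .
\]
\item[\rm(iii)] Let $V(t')=(0,-\mathbf 1_{(0,1)})$. If $t'=\pi/2$, then $-M(T)\gtrsim\Lambda^n$. If $t'=3\pi/2$, then $M(T)\gtrsim\Lambda^n$.
\end{itemize}
\end{prop}

\begin{proof}
At $t=2\pi l$, $l\ge1$, write $(Y,Z)=\alpha_l(Y_+,Y_+')(0)+\alpha_l'(Y_-,Y_-')(0)$, and put $s_l=|\alpha_l'|+(D_+)^{1/2}$. Then $E^{1/2}$ is comparable to $N_l=|\alpha_l|+s_l$. Lemma \ref{period} and \eqref{hill} give
\begin{gather*}
\alpha_{l+1}=\Lambda\alpha_l+o(1)N_l,\qquad s_{l+1}\le\Lambda_1s_l+o(1)N_l,\\
M_{l+1}-M_l=2\pi I-a_+\alpha_l-a_-\alpha_l'+o(1)N_l ,
\end{gather*}
where $M_l=M(2\pi l)$. The first line proves (i).

By \eqref{gap}, the inequality $s_l\le|\alpha_l|$ persists once it holds. From then on $\alpha_{l+1}=(\Lambda+o(1))\alpha_l$, and
\begin{equation}\label{incr}
M_{l+1}-M_l=2\pi I-\gamma_l\alpha_l\qquad\text{with }\gamma_l\ge\varepsilon/2 .
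\end{equation}
Let $l_0$ be the first index at which it holds, or $n+1$ if there is none. For $l<l_0$ we have $s_{l+1}\le(\Lambda_1+o(1))s_l$ and $N_{l+1}\le Cs_l$. Under the assumptions of (ii), $|I|+|M(t')|\lesssim\|V(t')\|$. Hence $N_l+|M_l|\lesssim\Lambda_1^n\|V(t')\|$ for $l\le l_0$. For $l\ge l_0$ all $\alpha_l$ have the same sign, so summing \eqref{incr} gives
\[
\sum_{l_0\le l\le n}|\alpha_l|\lesssim|M(T)|+\Lambda_1^n\|V(t')\| .
\]
This proves (ii).

In (iii), $\xi(t')=\min(y,1)$. Thus $(Y,Z)=(1,0)+o(1)$ and $D=o(1)$ at $t'$. Since $k_*=1$ on $[0,2\pi]$, at $t=2\pi$ we have $D=o(1)$ and $(Y,Z)=(0,\pm1)+o(1)$, with the plus sign for $t'=\pi/2$. So $l_0=1$ and $\alpha_1=\pm1+O(\varepsilon)$. Summing \eqref{incr} proves (iii).
\end{proof}

\subsection{Higher order estimates}

The plain energy method applied to $\pd_t^jV$ gives an exponential rate that increases with $j$ and exceeds the resonant gain. The next lemma removes this growth. It allows a small change of the coefficients, so that it also applies to the nonlinear problem.

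\begin{lemma}\label{high}
Let $0\le\nu\le m+2$. Let $S=S_0+\Delta$ be symmetric, with $|\Delta|+|\Delta_t|\le\kappa^{-1}$ everywhere and $|\Delta_y|\le\kappa^{-1}$ for $y>1$. Suppose that $W^-\in C^1(L^2)\cap C(H^1)$, that $W_1^-(t,0)=0$, and that $W=W^-_t$ satisfies
\begin{equation}\label{W}
SW+JW_y^-=F^-,\qquad SW_t+JW_y=-\nu(S_0)_tW+F .
\end{equation}
Then, for $0\le t'\le t''\le T$,
\[
\|W(t'')\|\lesssim\|W(t')\|+\sup_{[t',t'']}\big(\|W^-\|+\|F^-\|+\|F\|\big).
\]
If $\Delta=0$, the estimate also holds with $W(t')$ and $W(t'')$ exchanged.
\end{lemma}

\begin{proof}
Put
\[
e=\tfrac12SW\cdot W,\qquad e_1=\tfrac12RW_1^2,\qquad e_2=\frac{W_2^2}{2k},\qquad f=\tfrac12SW\cdot JSW,
\]
and $H=|W^-|+|F^-|+|F|$. We write $\equiv$ for equality up to terms bounded by $\delta^{-C}(\kappa^{-1}|W|^2+|W|H+H^2)$. Thus $e\equiv e_1+e_2$. From \eqref{W},
\begin{align}
e_t+(W_1W_2)_y&\equiv(2\nu-1)b\,e_2,\label{m1}\\
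f_t+e_y&\equiv\frac{R_y}Re_1-\frac{k_y}ke_2+O(|b|\sqrt R\,e)\qquad(y>1),\label{m2}\\
\big(W_1^-(SW)_1\big)_t+(W_1^-W_2)_y&\equiv2(e_1-e_2).\label{m3}
\end{align}
The first two follow by multiplying the second equation of \eqref{W} by $W$ and by $JSW$. For the third, multiply its first component by $W_1^-$, and use $\pd_yW_1^-=F_2^--(SW)_2$. The integrated forms of \eqref{m1} and \eqref{m2} hold for $L^2$ solutions, by approximating the data and the source in the equation for $W$.

Define the weights
\[
\omega=k(t,\max(y,1))^{1/2-\nu},\qquad \tau(y)=\frac14\int_0^yR\,\mathbf 1_{(1,2)},\qquad
2\zeta=\Big(\nu-\frac12\Big)\omega b+\frac{\tau R_y}{2R^{3/2}},
\]
where the last term is zero for $y\le1$. Since $\tau(1)=0$, the function $\zeta$ is Lipschitz, with $|\zeta|+|\nabla\zeta|\le\delta^{-C}$. Here we use Lemma \ref{pump} and the equation for $p^\sharp_y$.

By \eqref{coef}, $\omega_t=(\frac12-\nu)(b+o(1))\omega$. Multiplying \eqref{m1} by $\omega$ therefore gives
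\[
(\omega e)_t+(\omega W_1W_2)_y\equiv\Big(\nu-\frac12\Big)\omega b\,(e_2-e_1)+O\Big(\frac{|k_y|}{\sqrt R}\mathbf 1_{y>1}\Big)e+o(1)e .
\]
Multiplying \eqref{m2} by $-\tau/\sqrt R$ gives
\[
-\Big(\frac{\tau f}{\sqrt R}\Big)_t-\Big(\frac{\tau e}{\sqrt R}\Big)_y\equiv-\frac{\tau'}{\sqrt R}e+\frac{\tau R_y}{2R^{3/2}}(e_2-e_1)+O\Big(\frac{\tau|k_y|}{\sqrt R}+\tau|b|\Big)e .
\]
Add these two identities and $\zeta$ times \eqref{m3}. The terms in $e_2-e_1$ cancel, and the fluxes vanish at $y=0$. The remaining coefficient of $e$ is at most
\begin{equation}\label{rest}
-\frac{\tau'}{\sqrt R}+C\,\mathbf 1_{y>1}\Big(\frac{|k_y|}{\sqrt R}+\tau|b|\Big)+o(1).
\end{equation}
For $y>2$ this is $o(1)$, by \eqref{out}. On $(1,2)$ we have $\tau'/\sqrt R=\sqrt R/4$ and $|k_y|/\sqrt R\le C\varepsilon\sqrt R$. In the layer, $\tau\le\delta R$ where $R$ increases, and $\sigma\le\delta R$ where it decreases. Hence
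\[
\tau|b|\le C\varepsilon\delta R+o(1)\le C\varepsilon\sqrt R+o(1).
\]
For small $\varepsilon$, \eqref{rest} is therefore at most $o(1)$ everywhere.

By Young's inequality, the functional
\[
\mathcal E=\int\Big(\omega e-\frac{\tau f}{\sqrt R}+\zeta W_1^-(SW)_1\Big)dy
\]
satisfies $\mathcal E'\le o(1)\int e+\delta^{-C}\|H\|^2$. Since $\omega=1+O(\varepsilon)$ and $\tau|f|/\sqrt R\le e/3$, it lies between $\frac14\int e-\delta^{-C}\|W^-\|^2$ and $2\int e+\delta^{-C}\|W^-\|^2$. Gronwall's inequality on an interval of length $O(n)$ proves the estimate.

If $\Delta=0$, reversing the signs of $t$ and $W_1$ preserves the form of \eqref{W} and all the properties of $k$ used in this proof.
\end{proof}

\subsection{The coupling between consecutive scales}

The disturbance coming from the previous scale lies within a distance $\lesssim\kappa^{-1}$ of the wall. We show that it acts mainly through its moment $M$.

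\begin{prop}\label{couple}
There are $t_0\in[1,5]$ and $Q_*\in\R$, with $|Q_*|\gtrsim\Lambda^n$, such that the following holds. Put $T_0=T-t_0$ and $t_1=t_0+T_0/\kappa$. If $V$ solves \eqref{lin} and $V(t_1)$ is supported in $y\le2T_0/(\kappa\delta)$, then
\[
|M(T)+Q_*M(t_1)|\lesssim\Lambda^n\big(|I|+\kappa^{-2}\|V(t_1)\|_{L^1}\big).
\]
\end{prop}

\begin{proof}
(1) Let $\chi_1$ be a smooth cutoff equal to $1$ on $[0,3T/\delta]$ and supported in $[0,3T/\delta+1]$. Solve the dual problem
\[
S_0P_t+JP_y=0,\qquad P_1(t,0)=0,\qquad P(T)=(y\chi_1,0).
\]
For every solution of \eqref{lin}, $\int P\cdot S_0V\,dy$ is constant. If $V(t')$ is supported in $y\le1$, this gives
\begin{equation}\label{dual}
M(T)=\int P\cdot S_0V\,dy\Big|_{t=t'} .
\end{equation}
By Proposition \ref{L2}(i) and duality, $\|P(t)\|\lesssim\Lambda^n$.

Near $t=T$ we have $k=1$, and $R$ is constant on the support of $\chi_1'$. So the final data are compatible with the boundary condition, and $\|\pd_t^jP(T)\|\lesssim1$ for $j\le3$. Apply Lemma \ref{high} backward to $W=\pd_t^jP$, with $\nu=j$, for $j=1,2,3$. The sources involve only lower derivatives, so $\|\pd_t^jP\|\lesssim\Lambda^n$. The equation then bounds $\pd_y\pd_t^jP$ in $L^2$ for $j\le2$. By the Sobolev inequality and the equation again, $Q=P_t$ satisfies
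\begin{equation}\label{Q}
|P|+|Q|+|Q_t|+|Q_y|\lesssim\Lambda^n .
\end{equation}

(2) For $t\le2\pi$ and $y\le1$ we have $k=1$. Apply \eqref{dual} to the two solutions of Proposition \ref{L2}(iii), and subtract. We get
\[
\Big|\int_{\pi/2}^{3\pi/2}\!\!\int_0^1Q_2\,dy\,dt\Big|\gtrsim\Lambda^n .
\]
So $|Q_2|\gtrsim\Lambda^n$ at some point of this rectangle. For $2/\kappa\le y\le1$ we have $R=\delta^2$, and $Q_2\pm\delta Q_1$ is constant along the lines $t\mp\delta y=\mathrm{const}$. For $y\le2/\kappa$, \eqref{Q} and $Q_1(t,0)=0$ give
\[
|Q_1(t,y)|+|Q_2(t,y)-Q_2(t,0)|\lesssim\kappa^{-1}\Lambda^n .
\]
Hence there is $t_0\in[1,5]$ such that $Q_*=Q_2(t_0,0)$ satisfies $|Q_*|\gtrsim\Lambda^n$.

(3) On the support of $V(t_1)$ we have $y+(t_1-t_0)\lesssim\kappa^{-1}$. There $\pd_yP_1=-Q_2$ and $\pd_yP_2=-RQ_1$. Thus \eqref{Q} gives
\[
|P_1(t_1,y)+Q_*y|+|P_2(t_1,y)-P_2(t_1,0)|\lesssim\kappa^{-2}\Lambda^n .
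\]
Inserting this in \eqref{dual} with $t'=t_1$ completes the proof.
\end{proof}

\section{Iteration Scheme and Convergence}

\subsection{The reference solution and the problem on one scale}

For $0\le t\le T_0$ define
\begin{equation}\label{bar}
\bar U(t,y)=\sum_{i\ge0}U^\sharp(t_0+\kappa^it,\kappa^iy).
\end{equation}
By \eqref{supp}, the $i$-th term is supported in $1\le\kappa^i(t+\delta y)\le T_0$. These sets are disjoint, and \eqref{scale} holds on each of them after rescaling. So $\bar U$ solves \eqref{red} with its own traces
\[
\theta_b(t)=\bar\theta(t,0),\qquad U_0(y)=\bar U(0,y).
\]
These are smooth away from $0$, because the terms of \eqref{bar} are simple waves at $t=0$. Moreover $|\bar U|\le C\varepsilon$ and $|\nabla\bar U|\le C_*/(t+y)$.

We look for other solutions $\bar U+V$, with $V$ supported in $y\le2t/\delta$. On the interval $\kappa^{-i-1}T_0\le t\le\kappa^{-i}T_0$, only the $i$-th term of \eqref{bar} meets this cone. In the variables $(t_0+\kappa^it,\kappa^iy)$, the problem for $V$ is the same for every $i$:
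\begin{equation}\label{stage}
\begin{gathered}
\pd_t\big(G(U^\sharp+V)-G(U^\sharp)\big)+JV_y=0\qquad(t_1\le t\le T),\\
V_1(t,0)=0,\qquad V(t_1,y)=V^-(\kappa y).
\end{gathered}
\end{equation}
Here $V^-$ is the final value on the previous scale. We write $V^+=V(T)$.

Near $t=t_1$ and $t=T$, the function $U^\sharp$ vanishes on the cone. By a \emph{state} we mean a small function $V^-$, supported in $y\le2T_0/\delta$, with the following compatibility property. Its time derivatives, computed from $\pd_tG(V)+JV_y=0$, belong to $L^2$ up to order $m+1$; up to order $m$ they belong to $H^1$ and their first components vanish at $y=0$. For states, and for solutions at a fixed time, put
\[
\cN=\sum_{j\le m+1}\|\pd_t^jV\| .
\]
For states we also use $M=\int RyV_1\,dy$ and $\cI=\int(\Phi_p(V)-\Phi_p(0))\,dy$.

\begin{lemma}\label{exist}
There is $a_*>0$, independent of $\lambda$, such that for every state with $\cN(V^-)\le a_*$ the problem \eqref{stage} has a unique small solution in $C^{m+1}(L^2)\cap C^m(H^1)$. It is supported in $y\le2(t-t_0)/\delta$, depends continuously on $V^-$ in $L^2$, and satisfies
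\begin{equation}\label{crude}
\cN(V)+\sum_{j\le m}\big(\|\pd_t^jV\|_{L^\infty}+\|\pd_y\pd_t^jV\|\big)+\|V_y\|_{L^\infty}\le C_*\cN(V^-).
\end{equation}
The value $V^+$ is a state, and $\cI(V^+)=\kappa^{-1}\cI(V^-)$.
\end{lemma}

\begin{proof}
This is the standard energy construction (see \cite{Kato}). We recall why it needs no regularity of $R$. The operator $J\pd_y$, with domain $\{V\in H^1:V_1(0)=0\}$, is skew-adjoint on $L^2$. So the problem $SV_t+JV_y=F$, $V_1(t,0)=0$, is well posed in $L^2$ whenever $S$ is symmetric, uniformly positive and $C^1$ in $t$ with values in $L^\infty$.

Write \eqref{stage} in this form, with $S=D^2\Phi(U^\sharp+V)$ and $F=-(S-D^2\Phi(U^\sharp))U^\sharp_t$. We differentiate only in $t$, which preserves the boundary condition and does not act on $R$. For small solutions, the equation and the Sobolev inequality bound the left side of \eqref{crude} by $C_*\cN(V)$. In each product occurring in the equation for $\pd_t^jV$, $j\le m+1$, at most one factor contains more than $m$ derivatives of $V$. Hence the energy estimate gives $\cN(t)\le C_*\cN(t_1)$ as long as $\cN$ is small. The iteration that freezes $S$ and $F$ is bounded in these norms and contracts in $L^2$ on a short interval. The a priori bound continues the solution up to $T$.

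The $L^2$ estimate for differences gives uniqueness, continuous dependence and the support property. Integrating the second equation in $y$ shows that $\int(\Phi_p(U^\sharp+V)-\Phi_p(U^\sharp))\,dy$ is constant. With \eqref{scale}, this gives the formula for $\cI$.
\end{proof}

\subsection{An invariant set of states}

Let $\mathcal C$ be the set of states such that
\begin{equation}\label{cone}
\cN\le\kappa^{1/2}|M|,\qquad|\cI|\le\kappa^{-2}|M| .
\end{equation}

\begin{prop}\label{step}
If $\delta$ is small, and then $\lambda$ and $a_0$ are small, every $V^-\in\mathcal C$ with $|M(V^-)|\le a_0$ gives a state $V^+\in\mathcal C$ with
\[
|M(V^+)|\ge\kappa^{m+2}|M(V^-)| .
\]
\end{prop}

\begin{proof}
Write $\cN^\pm,M^\pm,\cI^\pm$ for the values at $V^\pm$. Let $\mu$ denote any quantity bounded by $C_*(\lambda^2+a_0)$. Since $\lambda$ and $a_0$ are chosen last, $\mu$ is smaller than any prescribed positive function of $\delta$.

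(1) We have $G(U^\sharp+V)-G(U^\sharp)=S_0V+K$, where $K$ consists of terms of order $\lambda^2V$ and terms quadratic in $V$. Put $S=D^2\Phi(U^\sharp+V)$. By \eqref{crude}, $\Delta=S-S_0$ satisfies the assumptions of Lemma \ref{high}, and
\[
\|\pd_t^{j+1}K-\Delta\,\pd_t^{j+1}V\|\le\mu\cN^-\qquad(0\le j\le m+1).
\]
Differentiating \eqref{stage} $j$ times gives
\[
S\pd_t^{j+1}V+J\pd_y\pd_t^jV=-(j+1)(S_0)_t\pd_t^jV+F_j,\qquad \|F_j\|\le C\sum_{l<j}\|\pd_t^lV\|+\mu\cN^- .
\]
Apply Lemma \ref{high} successively to $W=\pd_t^jV$, with $\nu=j+1$, for $j=1,\dots,m+1$. Since $\cN(V(t_1))\le\kappa^{m+1/2}\cN^-$, we obtain
\begin{equation}\label{top}
\cN^+\lesssim\kappa^{m+1/2}\cN^-+\sup_t\|V(t)\| .
\end{equation}

(2) Let $V^L$ solve \eqref{lin} with $V^L(t_1)=V(t_1)$. The difference solves \eqref{lin} with zero data and source $-K_t$. So $\|V-V^L\|\le\mu\cN^-$, and the moments at $t=T$ also differ by at most $\mu\cN^-$. By \eqref{scale}, the data satisfy
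\[
M(t_1)=\kappa^{-2}M^-,\qquad |I|\le\kappa^{-1}|\cI^-|+\mu\cN^-,\qquad \|V(t_1)\|_{L^1}\lesssim\kappa^{-1}\cN^- .
\]
Proposition \ref{couple} and \eqref{cone} now give
\[
|M^++\kappa^{-2}Q_*M^-|\lesssim\kappa^{-5/2}\Lambda^n|M^-| .
\]
Since $|Q_*|\gtrsim\Lambda^n$ and $\Lambda^n=\Lambda_1^n\kappa^{m+5}$, it follows that
\begin{equation}\label{gain}
|M^+|\gtrsim\Lambda_1^n\kappa^{m+3}|M^-| .
\end{equation}
This proves the stated growth. It also proves the second condition in \eqref{cone} for $V^+$, because $\cI^+=\kappa^{-1}\cI^-$.

(3) Proposition \ref{L2}(ii), applied to $V^L$, gives $\sup_t\|V\|\lesssim|M^+|+\Lambda_1^n\cN^-$. By \eqref{top}, \eqref{cone} and \eqref{gain},
\[
\cN^+\lesssim|M^+|+\Lambda_1^n\kappa^{m+1}|M^-|\lesssim|M^+| .
\]
Hence $\cN^+\le\kappa^{1/2}|M^+|$ for small $\delta$.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{proof}[Proof of Theorem \ref{reduced}]
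Fix $\varepsilon$ so small that $|\bar U|\le\eta/2$. Then fix $\delta$, $\lambda$ and $a_0$ as in Proposition \ref{step}. Put $U^0=\bar U$, and let $0<a\le a_0$.

(1) Choose a nonzero function $\phi\ge0$ in $C_c^\infty((1/4,1/2))$, and let $V^{(0)}=(d\phi,0)$ for small $d\ge0$. Since $R=\delta^2$ on the support of $\phi$, this is a state. It has $M=d\delta^2\int y\phi$, $\cN\lesssim d$ and $|\cI|\le C_*\lambda^2d^2$. So it belongs to $\mathcal C$ whenever $M\le a_0$, after decreasing $a_0$ if necessary. Define $V^{(N+1)}=(V^{(N)})^+$.

We claim that for every $N$ there is $d_N>0$ with the following properties. For $d\in[0,d_N]$ the state $V^{(N)}$ is defined, belongs to $\mathcal C$, and depends continuously on $d$ in $L^2$. Moreover $|M(V^{(N)})|\le a$, with equality at $d=d_N$.

This is clear for $N=0$. If it holds for $N$, then by Proposition \ref{step} the state $V^{(N+1)}$ is defined on $[0,d_N]$. The function $|M(V^{(N+1)})|$ is continuous, vanishes at $0$ and exceeds $a$ at $d_N$. Let $d_{N+1}$ be the first point at which it equals $a$. This proves the claim.

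(2) Take $d=d_N$. Undo the rescalings and join the $N$ solutions of \eqref{stage}. We obtain a function $V_N$ on $\kappa^{-N}T_0\le t\le T_0$, supported in $y\le2t/\delta$, such that $\bar U+V_N$ satisfies the equation and the boundary condition in \eqref{red}. Its final moment satisfies $|M(V_N(T_0))|=a$.

Proposition \ref{step} gives $|M(V^{(N-i)})|\le a\kappa^{-i(m+2)}$. By \eqref{cone} and \eqref{crude}, uniformly in $N$,
\begin{equation}\label{unif}
|\pd_t^jV_N|\le C_*a\,t^{m+2-j}\quad(j\le m),\qquad |\pd_yV_N|\le C_*a\,t^{m+1}.
\end{equation}
Also, on compact subintervals of $(0,T_0]$, the functions $\pd_t^jV_N$, $j\le m$, are bounded in $L^\infty(H^1)\cap\mathrm{Lip}(L^2)$. They are therefore equicontinuous in $(t,y)$.

(3) Along a subsequence, $V_N$ and its $t$-derivatives up to order $m$ converge locally uniformly in $t>0$. Call the limit $V$. It satisfies \eqref{unif}, so it extends by $0$ to $t=0$, together with these derivatives. Hence $U^a=\bar U+V$ solves \eqref{red} with the same $\theta_b$ and $U_0$ as $\bar U$. It satisfies $|U^a|\le\eta$ if $a_0$ is small, and $|\nabla U^a|\le C/(t+y)$. On a strip where $R$ is smooth, the equation $U_y=-J\,D^2\Phi(U;R)\,U_t$ expresses all derivatives of order at most $m$ in terms of $t$-derivatives. So $U^a$ is of class $C^m$ there.

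Finally,
\[
\Big|\int_0^\infty R(y)\,y\,(\theta^a-\bar\theta)(T_0,y)\,dy\Big|=a .
\]
Thus the solutions $U^a$, $0\le a\le a_0$, are pairwise distinct.
\end{proof}

\end{document}
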